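\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{letterdef}[letterthm]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\actson}{\curvearrowright}
\newcommand{\Gtil}{\widetilde{G}}
\newcommand{\Gammatil}{\widetilde{\Gamma}}
\newcommand{\omtil}{\widetilde{\omega}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\SL}{\operatorname{SL}}
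\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSO}{\operatorname{PSO}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} \textit{#2}\par\smallskip}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of cocycle superrigidity\\[0.5ex]
for dense subgroups of locally compact groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Drimbe and Vaes proved that the dense subgroups obtained by projecting suitable irreducible lattices are essentially cocycle superrigid. We give a short, self-contained proof of this theorem in full generality. The covering group on which a cocycle untwists is simply the stabilizer of that cocycle in a Polish group. This removes the structure theory of locally compact groups and the monodromy argument from the proof. We then derive their W$^*$-superrigidity theorem for actions on the hyperbolic plane.
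\end{abstract}

\section{Introduction}

Since the work of Zimmer \cite{Zim84} and Popa \cite{Pop05}, a standard way to recover a group action from its orbit equivalence relation is to prove that its $1$-cocycles come from group homomorphisms. If the crossed product von Neumann algebra moreover has a unique Cartan subalgebra, the action can be recovered from this algebra as well. Most results of this kind concern probability measure preserving (pmp) actions, see the survey \cite{Ioa18}.

In \cite{DV21}, Drimbe and Vaes carried out this program for natural infinite measure preserving actions. The purpose of this paper is to give a short proof of their key result, Theorem \ref{thm.cocycle} below. We first state its main application, which we also prove. The terminology is recalled in Section \ref{sec.prelim}.

\begin{letterthm}[{\cite[Theorem A]{DV21}}]\label{thm.plane}
For a finite set of primes $\cS$, let $\Gamma = \PSL(2,\Z[\cS^{-1}])$ act on the hyperbolic plane $\bH^2$ by M\"{o}bius transformations. If $\cS$ is empty, there is a fundamental domain. Otherwise, the action is strongly ergodic and of type II$_\infty$, and the following holds.
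\begin{enumerate}
\item For $|\cS| = 1$, the orbit equivalence relation is treeable. The action is stably orbit equivalent to an essentially free action of a free group, and has none of the three properties in point~2.
\item For $|\cS| \geq 2$, the action is cocycle superrigid with countable targets, OE-superrigid and W$^*$-superrigid.
\end{enumerate}
\end{letterthm}

Behind Theorem \ref{thm.plane} lies a rigidity property of the left translation action of $\Gamma$ on $\PSL(2,\R)$. A \emph{covering} of locally compact second countable (lcsc) groups is a continuous, open, surjective homomorphism with discrete kernel.

\begin{letterdef}[{\cite[Definition B]{DV21}}]\label{def.essential}
Let $\Gamma$ be a countable dense subgroup of a lcsc group $G$ and let $\om : \Gamma \times G \to \Lambda$ be a $1$-cocycle for the translation action. Given a covering $\pi : \Gtil \to G_0$ of an open subgroup $G_0 < G$, put $\Gammatil = \pi^{-1}(\Gamma \cap G_0)$. We say that $\om$ \emph{untwists on $\Gtil$} if
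$$\omtil : \Gammatil \times \Gtil \to \Lambda : \omtil(\gamma,a) = \om(\pi(\gamma),\pi(a))$$
is cohomologous to a homomorphism $\Gammatil \to \Lambda$. One calls $\Gamma < G$ \emph{essentially cocycle superrigid with countable targets} if every $\om$ with values in a countable group $\Lambda$ untwists on some such covering.
\end{letterdef}

\begin{letterthm}[{\cite[Theorem C]{DV21}}]\label{thm.cocycle}
Let $\Gamma$ be a lattice in a product $G \times H$ of lcsc groups, where $H$ is compactly generated and the projection $\pr(\Gamma)$ is dense in $G$. Write $Y = (G \times H)/\Gamma$ and suppose that one of the following holds.
\begin{enumerate}
\item $H = H_1 \times H_2$, where $H_1 \actson Y$ is strongly ergodic and $H_2 \actson Y$ is ergodic.
\item $H$ has property~(T).
\end{enumerate}
Then $\pr(\Gamma) < G$ is essentially cocycle superrigid with countable targets.
\end{letterthm}

For profinite $G$, the two cases go back to \cite[Theorem A]{DIP19} and \cite[Theorem B]{Ioa08}. Closely related are \cite[Theorem 5.21]{Fur09} for compact groups, \cite[Theorem B]{Ioa14} for simply connected groups and \cite{GITD16} for left-right translation actions. Further applications of Theorem \ref{thm.cocycle} can be found in \cite{Cal22,VV22}.

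Following \cite{Fur09}, one compares $\om$ with its right translates $\om_g(\gamma,x) = \om(\gamma,xg)$ and shows that they are cohomologous to $\om$ for $g$ near the identity. The maps implementing these cohomologies form a local $1$-cocycle, which must then be extended to a group. This has been done by passing to a small open subgroup when $G$ is profinite, and by a monodromy argument when $G$ is simply connected. To treat an arbitrary $G$, the proof in \cite{DV21} invokes the general Iwasawa splitting theorem of \cite{HM00}, extends the local cocycle separately to a compact group and to a simply connected Lie group, and proves that the two extensions are compatible.

Our observation is that nothing has to be extended. If one keeps \emph{all} the maps implementing the cohomologies, they already form the required covering group. Denote by $\cF(G,\Lambda)$ the Polish group of measurable maps $G \to \Lambda$, on which $G$ acts by right translation.

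\begin{letterthm}\label{thm.stabilizer}
Let $\Gamma$ be a countable dense subgroup of a lcsc group $G$ and let $\om : \Gamma \times G \to \Lambda$ be a $1$-cocycle with values in a countable group. Let $\Gtil$ be the set of all $(\vphi,g) \in \cF(G,\Lambda) \rtimes G$ satisfying
\begin{equation}\label{eq.stab}
\om(\gamma,x) = \vphi(\gamma x) \, \om(\gamma,xg) \, \vphi(x)^{-1} \quad\text{for all $\gamma \in \Gamma$ and a.e.\ $x \in G$.}
\end{equation}
Assume that $\om_g$ is cohomologous to $\om$ for all $g$ in a neighborhood of $e$. Then $\Gtil$ is a lcsc group, $\pi(\vphi,g) = g$ defines a covering of an open subgroup of $G$, and $\om$ untwists on $\Gtil$.
\end{letterthm}

Theorem \ref{thm.stabilizer} is the new ingredient of this paper. Its hypothesis is purely qualitative and its proof makes no distinction between connected and totally disconnected groups. The group $\Gtil$ is an analogue of the groups of lifted translations in the theory of Conze--Lesigne systems, see \cite{HK05,JST21}. Pairs $(\vphi,g)$ also occur in Step~3 of the proof in \cite{DV21}, as the points of a covering space of a simply connected Lie group, but their group structure is not used there to produce the covering.

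We prove Theorem \ref{thm.stabilizer} in Section \ref{sec.stabilizer} and verify its hypothesis in Section \ref{sec.cocycle}, by a condensed form of known arguments. These two sections give a complete proof of Theorem \ref{thm.cocycle}, using only the textbook facts of Sections \ref{sec.maps} and \ref{sec.strong}. In Section \ref{sec.plane}, we deduce Theorem \ref{thm.plane}. As in \cite{DV21}, this deduction relies on known theorems about spectral gap, treeability and Cartan subalgebras.

\section{Preliminaries}\label{sec.prelim}

\subsection{Measurable maps and cocycles}\label{sec.maps}

Let $\Lambda$ be a countable group and $(X,\nu)$ a standard probability space. The Borel maps $X \to \Lambda$, up to equality a.e., form a Polish group $\cF(X,\Lambda)$ for the metric $d(\vphi,\psi) = \nu(\{\vphi \neq \psi\})$. Its unit is denoted by $1$. The topology only depends on the class of $\nu$, and on a lcsc group we always use the Haar class. We need the following standard facts.
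\begin{enumerate}
\item[(F1)] The left and right translation actions of a lcsc group $G$ on $\cF(G,\Lambda)$ are continuous. In particular, dense subgroups of $G$ act ergodically on $G$, and $\cF(G,\Lambda) \rtimes G$ is a Polish group with product $(\vphi,g)(\vphi',g') = (\vphi \, \vphi'(\,\cdot\, g),gg')$.
\item[(F2)] A continuous surjective homomorphism between Polish groups is open, see \cite[Theorem 1.2.6]{BK96}.
\item[(F3)] For every continuous map $t \mapsto \vphi_t$ from a Polish space $T$ to $\cF(X,\Lambda)$, there is a Borel map $\Phi : X \times T \to \Lambda$ with $\Phi(\,\cdot\,,t) = \vphi_t$ a.e.\ for every $t$. (Approximate $\vphi_t$ within $2^{-n}$ by the first suitable term of a fixed dense sequence and apply the Borel--Cantelli lemma.)
\end{enumerate}

A \emph{$1$-cocycle} for an action $H \actson X$ is a Borel map $c : H \times X \to \Lambda$ with $c(hk,x) = c(h,k \cdot x) \, c(k,x)$. We require this identity everywhere. For countable $H$, this is no restriction, because we may redefine $c$ to be $e$ on an invariant null set. We call $c$ and $c'$ \emph{cohomologous} if there is a $\psi \in \cF(X,\Lambda)$ with $c(h,x) = \psi(h \cdot x) \, c'(h,x) \, \psi(x)^{-1}$ for all $h$ and a.e.\ $x$.

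\subsection{Strong ergodicity and property (T)}\label{sec.strong}

A nonsingular action of a lcsc group $H$ on a probability space $(Y,\mu)$ is \emph{strongly ergodic} if $\mu(A_n)(1-\mu(A_n)) \to 0$ whenever $\mu(h \cdot A_n \vartriangle A_n) \to 0$ uniformly for $h$ in compact sets. There then exist a compact set $Q \subset H$ and $\eps > 0$ such that for all Borel sets $A \subset Y$,
\begin{equation}\label{eq.strong}
\sup_{h \in Q} \mu(h \cdot A \vartriangle A) \leq 2\eps \quad\Longrightarrow\quad \mu(A) \notin (1/5,4/5) \; .
\end{equation}
A pmp action has \emph{spectral gap} if $L^2(Y) \ominus \mathbb{C}1$ has no almost invariant vectors. This implies strong ergodicity.

If $H$ has property~(T), there exist a compact set $Q \subset H$ and $C > 0$ such that
\begin{equation}\label{eq.T}
\sup_{h \in H} \|U_h \xi - \xi\|^2 \leq C \, \sup_{h \in Q} \|U_h \xi - \xi\|^2
\end{equation}
for every continuous unitary representation $U$ and every vector $\xi$. This follows by applying a Kazhdan pair to the orthogonal complement of the invariant vectors. Also recall that the Koopman representation of a Borel, measure preserving action of a lcsc group on a standard $\sigma$-finite measure space is continuous. See \cite{BHV08} for these facts.

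\subsection{Superrigidity}

An action is \emph{cocycle superrigid with countable targets} if all its $1$-cocycles with values in countable groups are cohomologous to homomorphisms. The remaining notions concern essentially free, ergodic, nonsingular actions of countable groups. Two such actions are \emph{stably orbit equivalent} if their orbit equivalence relations become isomorphic after restriction to nonnull sets. An action $\Lambda \actson Z$ is \emph{induced} from $\Lambda_0 \actson Z_0$ if the sets $\lambda \cdot Z_0$, $\lambda \in \Lambda/\Lambda_0$, partition $Z$ up to measure zero.

We call $\Gamma \actson X$ \emph{OE-superrigid} if every stably orbit equivalent action $\Lambda \actson Z$ is induced from an action conjugate to $\Gamma \actson X$. We call it \emph{W$^*$-superrigid} if the same conclusion holds whenever $L^\infty(Z) \rtimes \Lambda$ and $L^\infty(X) \rtimes \Gamma$ are \emph{stably isomorphic}, i.e.\ isomorphic after tensoring with $B(\ell^2)$. By \cite{FM75}, W$^*$-superrigidity implies OE-superrigidity, and the converse holds if $L^\infty(X) \rtimes \Gamma$ is a II$_\infty$ factor with a unique Cartan subalgebra up to unitary conjugacy.

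\section{The stabilizer of a cocycle, proof of Theorem \ref{thm.stabilizer}}\label{sec.stabilizer}

After showing that $\Gtil$ is a covering group, we conclude with the Fubini argument from the end of the proof of \cite[Theorem 5.21]{Fur09}.

\begin{proof}[Proof of Theorem \ref{thm.stabilizer}]
The right hand side of \eqref{eq.stab} defines a continuous action of $\cF(G,\Lambda) \rtimes G$ on $\cF(G,\Lambda)^\Gamma$, and $\Gtil$ is the stabilizer of $\om$. So $\Gtil$ is a Polish group. We write its elements as $a = (\vphi_a,\pi(a))$.

\step{1}{The map $\pi$ is a covering of an open subgroup.}

By assumption, the subgroup $G_0 = \pi(\Gtil)$ contains a neighborhood of $e$, so it is open. By (F2), $\pi : \Gtil \to G_0$ is an open map. If $(\vphi,e) \in \Gtil$, then \eqref{eq.stab} shows that the set $\{\vphi = e\}$ is $\Gamma$-invariant, hence null or conull. Thus $d(\vphi,1) \in \{0,1\}$, and $\Ker \pi$ is discrete. It follows that $\pi$ is a local isomorphism. In particular, $\Gtil$ is locally compact and preimages of Haar null sets are Haar null.

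\step{2}{There is a Borel map $V : \Gtil \to \Lambda$ such that}
\begin{equation}\label{eq.V}
V(ab) = V(a) \, \vphi_b(\pi(a)) \quad\text{\it for all $b \in \Gtil$ and a.e.\ $a \in \Gtil$.}
\end{equation}

By (F3), choose a Borel map $\Phi : G \times \Gtil \to \Lambda$ with $\Phi(\,\cdot\,,a) = \vphi_a$. The group law of $\Gtil$ says that
$$\Phi(x,ab) = \Phi(x,a) \, \Phi(x\pi(a),b) \quad\text{for all $a,b \in \Gtil$ and a.e.\ $x \in G$.}$$
Since $G_0$ is nonnull, the Fubini theorem provides $a_0 \in \Gtil$ such that this holds for $x = \pi(a_0)$ and a.e.\ $(a,b)$. Put $V(a) = \Phi(\pi(a_0),a_0^{-1} a)$. Substituting $a_0^{-1} a$ for $a$, we get \eqref{eq.V} for a.e.\ $b$. As elements of $\cF(\Gtil,\Lambda)$, both sides of \eqref{eq.V} depend continuously on $b$, so the equality holds for all $b$.

\step{3}{The map $V$ untwists $\omtil$.}

Define the $1$-cocycle $u(\gamma,a) = V(\gamma a) \, \omtil(\gamma,a) \, V(a)^{-1}$ for $\Gammatil \actson \Gtil$. Fix $\gamma \in \Gammatil$ and $b \in \Gtil$. By \eqref{eq.V} and \eqref{eq.stab}, we have for a.e.\ $a$ that
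$$u(\gamma,ab) = V(\gamma a) \, \Bigl[ \vphi_b\bigl(\pi(\gamma)\pi(a)\bigr) \, \om\bigl(\pi(\gamma),\pi(a)\pi(b)\bigr) \, \vphi_b\bigl(\pi(a)\bigr)^{-1} \Bigr] \, V(a)^{-1} = u(\gamma,a) \; .$$
So $u(\gamma,\,\cdot\,)$ is invariant under all right translations, and hence a.e.\ equal to a constant $\delta(\gamma)$. By the cocycle identity, $\delta : \Gammatil \to \Lambda$ is a homomorphism.
\end{proof}

\section{Cocycle superrigidity, proof of Theorem \ref{thm.cocycle}}\label{sec.cocycle}

We first show that nearby cocycles of $H \actson Y$ are cohomologous. In substance, this is known. The convexity argument in Step~2 is that of \cite[Lemma 2.1]{Ioa08}, and for property~(T) groups see also \cite{Fur09}. The use of strong ergodicity in Step~1 comes from \cite{GTD15} and \cite[Lemma 3.1]{GITD16}, and Step~3 from \cite{DIP19,DV21}. We phrase everything as a fixed point problem for one isometric action, which makes the cocycle computations unnecessary.

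\begin{lemma}\label{lem.local}
Let $H \actson (Y,\mu)$ be an ergodic pmp action of a compactly generated lcsc group, satisfying condition 1 or 2 of Theorem \ref{thm.cocycle}. There exist a compact set $Q \subset H$ and $\eps > 0$ such that any two $1$-cocycles $c,c' : H \times Y \to \Lambda$ into a countable group with $d(c(h,\,\cdot\,),c'(h,\,\cdot\,)) \leq \eps$ for all $h \in Q$ are cohomologous.
\end{lemma}

\begin{proof}
In case~1, put $L = H_2$. Both $H_i$ are compactly generated, being quotients of $H$. Take compact generating sets $Q_i \subset H_i$ and $0 < \eps < 1/5$ such that \eqref{eq.strong} holds for $(Q_1,\eps)$, and put $Q = Q_1 \cup Q_2$. In case~2, put $L = H$, take $Q$ and $C$ as in \eqref{eq.T} and put $\eps = 1/(5C)$. In both cases, $L \actson Y$ is ergodic.

Given $c$ and $c'$, let $H$ act on $Y \times \Lambda$ by
$$h \cdot (y,s) = (h \cdot y \, , \, c(h,y) \, s \, c'(h,y)^{-1}) \; .$$
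This action preserves the product of $\mu$ and the counting measure. Denote by $U$ its Koopman representation. The action permutes the graphs of maps $Y \to \Lambda$, so that $H$ acts on $\cF(Y,\Lambda)$. A fixed point of this last action is precisely a cohomology between $c$ and $c'$. Note that
\begin{equation}\label{eq.agree}
h \cdot \{\vphi = \psi\} = \{h \cdot \vphi = h \cdot \psi\} \quad\text{for all $h \in H$ and $\vphi,\psi \in \cF(Y,\Lambda)$.}
\end{equation}
So $H$ acts isometrically, and $\ell(h) := d(h \cdot 1,1) = d(c(h,\,\cdot\,),c'(h,\,\cdot\,))$ is symmetric and subadditive. By assumption, $\ell \leq \eps$ on $Q$. The indicator function $\xi$ of $Y \times \{e\}$ satisfies $\langle U_h \xi,\xi \rangle = 1 - \ell(h)$ and $\|U_h \xi - \xi\|^2 = 2\ell(h)$.

\step{1}{We have $\ell(h) \leq 1/5$ for all $h \in L$.}

In case~2, this is \eqref{eq.T}. In case~1, take $h \in H_2$ and put $A = \{h \cdot 1 = 1\}$. For $k \in Q_1$, we have $k \cdot A = \{hk \cdot 1 = k \cdot 1\}$ by \eqref{eq.agree}, because $h$ and $k$ commute. Therefore,
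$$\mu(k \cdot A \vartriangle A) \leq d(hk \cdot 1,h \cdot 1) + d(k \cdot 1,1) = 2\ell(k) \leq 2\eps \; .$$
By \eqref{eq.strong}, $\ell(h) = 1 - \mu(A)$ does not lie in $(1/5,4/5)$. By subadditivity, $\{h \in H_2 \mid \ell(h) \leq 1/5\}$ is then a subgroup. It contains $Q_2$, so it equals $H_2$.

\step{2}{There is an $L$-fixed $\psi \in \cF(Y,\Lambda)$ with $d(\psi,1) \leq 2/5$.}

Let $\eta$ be the element of minimal norm in the closed convex hull of $\{U_h \xi \mid h \in L\}$. It is $L$-invariant and inherits from the vectors $U_h \xi$ the properties
$$\eta \geq 0 \; , \qquad \sum_{s \in \Lambda} \eta(y,s) \leq 1 \;\;\text{for a.e.\ $y$} \; , \qquad \int_Y \eta(y,e) \, d\mu(y) \geq 4/5 \; .$$
So the $L$-invariant set $B = \{\eta > 1/2\}$ has at most one point above a.e.\ $y \in Y$. By Markov's inequality, $(y,e) \in B$ for all $y$ outside a set of measure at most $2/5$. The projection of $B$ to $Y$ is thus nonnull and $L$-invariant, hence conull. So $B$ is the graph of the required $\psi$.

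\step{3}{The map $\psi$ is fixed by $H$.}

Only case~1 needs an argument. Let $k \in Q_1$. Both $\psi$ and $k \cdot \psi$ are fixed by $H_2$, so by \eqref{eq.agree} and ergodicity, $\{k \cdot \psi = \psi\}$ is null or conull. Since
$$d(k \cdot \psi,\psi) \leq 2 \, d(\psi,1) + \ell(k) \leq 4/5 + \eps < 1 \; ,$$
it is conull. Thus $\psi$ is fixed by $Q_1$, and hence by $H_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.cocycle}]
Let $\om : \pr(\Gamma) \times G \to \Lambda$ be a $1$-cocycle with values in a countable group. We verify the hypothesis of Theorem \ref{thm.stabilizer}.

Write $X = G \times H$ and view $G$ and $H$ as commuting subgroups of $X$. By inversion, we identify $Y$ with $\Gamma \backslash X$, on which $H$ acts by $h \cdot \Gamma x = \Gamma x h^{-1}$. This action is ergodic, because its invariant sets correspond to the $\pr(\Gamma)$-invariant subsets of $G$. Take $Q$ and $\eps$ from Lemma \ref{lem.local}.

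Let $D \subset X$ be a Borel fundamental domain for $\Gamma$. Define $\theta : X \to \Lambda$ by $\theta(\gamma x) = \om(\pr(\gamma),\pr(x))$ for $\gamma \in \Gamma$ and $x \in D$. By the cocycle identity,
\begin{equation}\label{eq.theta}
\theta(\gamma x) = \om(\pr(\gamma),\pr(x)) \, \theta(x) \quad\text{for all $\gamma \in \Gamma$ and $x \in X$.}
\end{equation}
So for every $g \in G$, we get a well defined $1$-cocycle
$$c_g : H \times Y \to \Lambda : c_g(h,\Gamma x) = \theta(xgh^{-1})^{-1} \, \theta(xg) \; .$$
Identifying $Y$ with $D$ and applying (F1) to $X$, we see that $c_g(h,\,\cdot\,) \in \cF(Y,\Lambda)$ depends continuously on $(g,h)$. As $Q$ is compact, all $g$ in some neighborhood of $e$ satisfy $d(c_e(h,\,\cdot\,),c_g(h,\,\cdot\,)) \leq \eps$ for all $h \in Q$.

For such a $g$, Lemma \ref{lem.local} provides $\psi$ with $c_e(h,y) = \psi(h \cdot y) \, c_g(h,y) \, \psi(y)^{-1}$. This equality says exactly that
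$$\vphi(x) := \theta(x) \, \psi(\Gamma x) \, \theta(xg)^{-1}$$
is invariant under right translation by $H$. We may thus view $\vphi$ as an element of $\cF(G,\Lambda)$. By \eqref{eq.theta}, we have $\vphi(\gamma x) = \om(\gamma,x) \, \vphi(x) \, \om(\gamma,xg)^{-1}$ for all $\gamma \in \pr(\Gamma)$ and a.e.\ $x \in G$. So $\om_g$ is cohomologous to $\om$, and Theorem \ref{thm.stabilizer} applies.
\end{proof}

\begin{remark}
Lemma \ref{lem.local} corresponds to Step~1 of the proof in \cite{DV21}, together with the results of \cite{Fur09,DIP19} quoted there. Steps 2 and 3 of that proof establish the continuity of the local cocycle and the local cocycle identity, and then carry out the splitting, the monodromy argument and the gluing. All of this is replaced by Step~1 of Section \ref{sec.stabilizer}. Indeed, the cocycle identity is now the group law of $\Gtil$, and continuity is the open mapping theorem.
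\end{remark}

\section{The hyperbolic plane; proof of Theorem \ref{thm.plane}}\label{sec.plane}

Put $G = \PSL(2,\R)$ and $K = \PSO(2)$, so that $\bH^2 = G/K$. A nontrivial element of $G$ fixes at most one point of $\bH^2$, so that countable subgroups act essentially freely. The passage from cocycles to orbit equivalence is a standard argument, going back to \cite[Proposition 4.2.11]{Zim84}.

\begin{lemma}\label{lem.OE}
Let $\Gamma < G$ be a countable dense subgroup. If $\Gamma \actson \bH^2$ is cocycle superrigid with countable targets, then it is OE-superrigid.
\end{lemma}

\begin{proof}
Let $\Delta$ be a stable orbit equivalence from $\Gamma \actson \bH^2$ to $\Lambda \actson Z$. We discard invariant null sets when needed. Call $q : \bH^2 \to Z$ \emph{admissible} if on each piece of some countable Borel partition, it has the form $x \mapsto \lambda \cdot \Delta(\gamma \cdot x)$ with $\gamma \in \Gamma$ and $\lambda \in \Lambda$. Such maps exist by ergodicity. They satisfy $q(x') \in \Lambda \cdot q(x)$ iff $x' \in \Gamma \cdot x$, and define a $1$-cocycle by $q(\gamma \cdot x) = \om(\gamma,x) \cdot q(x)$. Multiplying $q$ by the map that untwists $\om$, we find an admissible $q$ and a homomorphism $\delta : \Gamma \to \Lambda$ with $q(\gamma \cdot x) = \delta(\gamma) \cdot q(x)$.

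Let $A$ be a nonnull piece of the partition. Since $q$ is injective on $A$, the set $\gamma \cdot A \cap A$ is null for all $\gamma \in \Ker \delta \setminus \{e\}$. But $g \cdot A \cap A$ is nonnull for all $g \in G$ near $e$. So $\Ker \delta$ is discrete. Being closed and normalized by $\Gamma$, it is normal in the simple group $G$, and thus trivial.

If $q(x') = \lambda \cdot q(x)$, then $x' = \gamma \cdot x$ for some $\gamma \in \Gamma$, and $\lambda = \delta(\gamma)$ by freeness. Hence $q$ is injective and conjugates $\Gamma \actson \bH^2$ with the action of $\delta(\Gamma)$ on $Z_0 = q(\bH^2)$. Also, $\lambda \cdot Z_0 \cap Z_0 = \emptyset$ for $\lambda \notin \delta(\Gamma)$. By ergodicity, $\Lambda \actson Z$ is induced from $\delta(\Gamma) \actson Z_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.plane}]
For $\cS = \emptyset$, we have the classical fundamental domain of the modular group. Let $\cS \neq \emptyset$, and put $H_p = \SL(2,\Q_p)/\{\pm 1\}$ and $H = \prod_{p \in \cS} H_p$. Each $H_p$ is nonamenable and acts properly and cocompactly on a tree \cite{Ser80}. In particular, $H$ is compactly generated.

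We use the following arithmetic facts: $\Gamma$ is dense in $G$, its diagonal image in $G \times H$ is a lattice, and each $H_p$ acts on $(G \times H)/\Gamma$ with spectral gap. For $\SL_2$, these follow from \cite[Theorems 5.7 and 7.12]{PR94} and \cite[Th\'{e}or\`{e}me 3.1]{Clo02}, and they pass to the quotient by the finite center.

By \cite[Proposition G]{Ioa14}, if a lattice $\Gamma < G \times H$ projects densely to $G$ and $H \actson (G \times H)/\Gamma$ has spectral gap, then $\Gamma \actson G$ is strongly ergodic. So the factor $\Gamma \actson \bH^2$ is strongly ergodic. It preserves the infinite hyperbolic area and is therefore of type II$_\infty$.

\medskip\noindent
1.\ Let $\cS = \{p\}$ and let $T$ be the tree of $H_p$, identified with its vertex set. The vertex stabilizers in $H_p$ are compact, so the vertex stabilizers in $\Gamma$ are discrete in $G$. Denoting by $X_0 \subset \bH^2$ the conull set of points with trivial $\Gamma$-stabilizer, it follows that $W = \Gamma \backslash (X_0 \times T)$ is a standard Borel space. Join $\Gamma(z,v)$ and $\Gamma(z,w)$ by an edge whenever $v$ and $w$ are adjacent. Every connected component of this Borel graph is a copy of $T$. For a fixed vertex $v$, the points $\Gamma(z,v)$ and $\Gamma(z',v)$ lie in the same component iff $z' \in \Gamma \cdot z$. A countable Borel equivalence relation that is Borel reducible to a treeable one is treeable \cite[Proposition 3.3]{JKL02}. So the orbit equivalence relation of $\Gamma \actson \bH^2$ is treeable.

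This relation is nonamenable, because it is strongly ergodic. By \cite[Corollary 1.2]{Hjo05}, an ergodic, nonamenable, treeable, measure preserving equivalence relation has a restriction that is generated by an essentially free action of a free group. Since $\Gamma$ has torsion, it does not embed into a free group. So $\Gamma \actson \bH^2$ is not OE-superrigid. It is then not W$^*$-superrigid and, by Lemma \ref{lem.OE}, not cocycle superrigid.

\medskip\noindent
2.\ Let $|\cS| \geq 2$. Separating one $H_p$ from the other factors of $H$, we are in case~1 of Theorem \ref{thm.cocycle}. View a given $1$-cocycle $\Gamma \times \bH^2 \to \Lambda$ as a right $K$-invariant $1$-cocycle $\om : \Gamma \times G \to \Lambda$. We showed in Section \ref{sec.cocycle} that Theorem \ref{thm.stabilizer} applies to $\om$. Take $\Gtil$, $V$ and $\delta$ as in Section \ref{sec.stabilizer}.

As $G$ is a connected Lie group, the identity component $G_1$ of $\Gtil$ is open and covers $G$. Since $\om_k = \om$ for $k \in K$, the inclusion $K \to G$ lifts to $G_1$ by $k \mapsto (1,k)$. This inclusion is surjective on fundamental groups, so $\pi : G_1 \to G$ is an isomorphism. Restricting $V$ and $\delta$ to $G_1 \cong G$, we get $V(\gamma x) \, \om(\gamma,x) \, V(x)^{-1} = \delta(\gamma)$ for all $\gamma \in \Gamma$ and a.e.\ $x \in G$. By \eqref{eq.V} with $b = (1,k)$, the map $V$ is right $K$-invariant and descends to $\bH^2$. So $\Gamma \actson \bH^2$ is cocycle superrigid. By Lemma \ref{lem.OE}, it is OE-superrigid.

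It remains to see that the II$_\infty$ factor $M = L^\infty(\bH^2) \rtimes \Gamma$ has a unique Cartan subalgebra, for which we argue as in \cite{DV21}. On $X = \bH^2 \times H$, consider the commuting actions of $\Gamma$ by left and of $H$ by right translation. Put $Z = \Gamma \backslash X$. Then $H \actson Z$ is pmp, and it is essentially free because $\Gamma \actson \bH^2$ is. For $N = \Gamma$ and for $N = H$, the $N$-space $X$ is isomorphic with $N \times X/N$ up to measure zero. So $L^\infty(X) \rtimes N$ is the tensor product of $B(L^2(N))$ and $L^\infty(X/N)$, and up to a unitary $1$-cocycle, the other group only acts on the second factor. Hence $M$ and $L^\infty(Z) \rtimes H$ are both stably isomorphic with $L^\infty(X) \rtimes (\Gamma \times H)$. Since $H$ is nondiscrete, $L^\infty(Z) \rtimes H$ is an infinite factor, and thus isomorphic with $M$.

By \cite[Theorem A and Examples D]{BDV17}, for every essentially free pmp action of a finite product of nonamenable lcsc groups that act properly on trees, the crossed product has a unique Cartan subalgebra up to unitary conjugacy. This applies to $H \actson Z$, and W$^*$-superrigidity follows.
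\end{proof}

\end{document}
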